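\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbb C}
\def\cp{\mathbb{CP}}
\def\zz{\mathbb Z}
\def\kk{\mathbb K}
\def\ee{\mathbf e}
\def\var{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{On 4-reflective complex analytic planar billiards:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivrii's conjecture predicts that {\it almost no trajectory of a smooth Euclidean billiard is periodic}. Its complex planar version for period four asks which quadruples of holomorphic mirrors carry an open set of quadrilateral orbits. A.~Glutsyuk answered this question in two long papers, the first on algebraic mirrors and the second on analytic ones. We give a short self-contained proof of his full classification, treating both kinds of mirrors at once. Two bilinear equations for the edge lengths, expanded in formal Puiseux series, force the signed perimeter of the orbits to vanish. The list of billiards then follows by elementary plane geometry.
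\end{abstract}

\tableofcontents

\section{Introduction}

According to Ivrii's conjecture \cite{Ivrii}, {\it the periodic trajectories of a smooth Euclidean billiard fill a null subset of its phase space.} For period three this is known from \cite{bzh, rychlik, stojanov, vorobets, W}. For period four in the plane it is a theorem of A.~Glutsyuk and Yu.~Kudryashov \cite{gk}.

Glutsyuk introduced a complex version of the problem \cite{alg, odd} and classified the complex planar billiards with an open set of quadrilateral orbits. He treated algebraic mirrors in \cite{alg} and reduced the analytic case to the algebraic one in \cite{an}. From the classification he derived, for piecewise $C^4$-smooth planar mirrors, Tabachnikov's Commuting Billiard Conjecture and the case of four reflections in Plakhov's Invisibility Conjecture. For the parallel problem on projective billiards see \cite{fierobe, lucas}.

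As far as we know, the argument spread over \cite{alg} and \cite{an} is the only proof of the classification in the literature. Here we give a much shorter one, which relies on no result of either paper.

\subsection{Main result: the three types of 4-reflective billiards}

We use the terminology of \cite{an}. The plane $\cc^2\subset\cp^2$ carries the complex-bilinear scalar product $\langle\cdot,\cdot\rangle$ given by $dx^2+dy^2$. The {\it isotropic} lines are the lines $x\pm iy=\mathrm{const}$ and the line at infinity. Every other line is the axis of a {\it symmetry}, the non-trivial isometry that fixes it pointwise. An {\it irreducible analytic curve} is a non-constant holomorphic map from a connected Riemann surface to $\cp^2$.

\begin{definition}
Let $a_j$, $j\in\zz/4\zz$, be irreducible analytic curves, none of them an isotropic line. They are the {\it mirrors} of a {\it complex analytic billiard}. A {\it quadrilateral orbit} consists of points $A_j\in a_j$, taken on specified local branches, such that for all $j$:

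- $A_j\neq A_{j+1}$, and the tangent line $T_j$ to $a_j$ at $A_j$ is not isotropic;

- the {\it edges} $L_{j-1}=A_{j-1}A_j$ and $L_j=A_jA_{j+1}$ differ from $T_j$ and are exchanged by the symmetry $\sigma_j$ with axis $T_j$.

The billiard is {\it 4-reflective} if all the pairs $(A_1,A_2)$ in some non-empty open subset of $a_1\times a_2$ extend to quadrilateral orbits.
\end{definition}

Let $V$ be the three-dimensional space of affine functions $\lambda(X)=\langle n,X\rangle+h$ on $\cc^2$, so that $\mathbb P(V)$ is the space of lines. Put $E(\lambda)=\langle n,n\rangle$. By a {\it conic} we mean a smooth one. The tangent lines of a conic $a$ are the zeros of a non-degenerate quadratic form $Q_a$ on $V$.

\begin{definition}
Distinct conics $a$, $b$ are {\it confocal} if $Q_a$, $Q_b$, $E$ are linearly dependent.
\end{definition}

Among the pairs of distinct conics this condition defines a closed irreducible subvariety of dimension six, in which the pairs of real confocal ellipses are Zariski dense. So it is the complexification of real confocality, as in \cite{alg, an}.

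\begin{convention}
Mirrors are identified with their maximal analytic extensions; in particular, two mirrors with a common arc are equal. A {\it rotation about a finite point} is an isometry with unit Jacobian fixing that point. A {\it rotation about an infinite point} means a translation, cf.\ \cite[subsection 5.1]{an}.
\end{convention}

\begin{theorem}[Glutsyuk \cite{an}]\label{main}
The 4-reflective complex analytic billiards $a,b,c,d$ are, up to cyclic renaming of the mirrors, exactly the following:

1) $a=c$ is a line, and $b,d\neq a$ are mirror images of each other in this line;

2) $a,b,c,d$ are four distinct lines with a common point $O\in\cp^2$, and some rotation about $O$ takes $a$ to $d$ and $b$ to $c$;

3) $a=c$ and $b=d$ are distinct confocal conics.
\end{theorem}

\subsection{The plan of the proof of Theorem \ref{main}}

Each 4-reflective billiard has a {\it regular family} of orbits, that is, a non-degenerate holomorphic two-parameter family (Subsection 2.1). Its edges have signed complex lengths $l_1,\dots,l_4$, and the {\it perimeter} $P=l_1+\dots+l_4$ is constant (Subsection 2.2). The main part of Theorem \ref{main} splits into two statements.

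\begin{theorem}\label{tzero}
The perimeter of every regular family is zero.
\end{theorem}

\begin{theorem}\label{ttypes}
A billiard that has a regular family of zero perimeter is of type 1), 2) or 3).
\end{theorem}

The proof takes the following steps.

Step 1 (Section 2). From the mirror equation and the law of cosines we get two bilinear equations for $l_2$ and $l_4$. Their coefficients involve only $P$ and the 2-jets of $a_1$ and $a_2$.

Step 2 (Section 3). Proof of Theorem \ref{tzero}. Imagine moving an orbit until one edge becomes isotropic. If nothing else degenerates, then all the edges become isotropic, and $P=0$. The family need not have an analytic continuation to such a position. But by Step 1 the whole orbit depends algebraically on functions of $A_1$ alone and functions of $A_2$ alone. This lets us make the continuation {\it formally}, in Puiseux series. It remains to compare leading terms.

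Step 3 (Subsections 4.1, 4.2). Proof of Theorem \ref{ttypes}. If $P=0$, the four tangent lines are concurrent. Outside types 1) and 2), the mirror equation then becomes a relation between the curvatures at opposite vertices that characterizes conics. Confocality follows by a dimension count.

Step 4 (Subsection 4.3). We check that the three types are 4-reflective.

\medskip

Thus we need neither the algebraic classification \cite{alg}, with its analysis of cusps and isotropic tangencies, nor the tools by which \cite{an} reduces to it: singular distributions, triangular spirals, properness of projections and involutive Pfaffian systems. Apart from Sard's theorem and basic facts on analytic sets and derivations, we use two textbook results.

(A) {\it The tensor product of two field extensions of a field of characteristic zero has no non-zero nilpotents} \cite[chapter V, \S15]{bourbaki}.

(B) (Newton--Puiseux) {\it If $\kk$ is an algebraically closed field of characteristic zero, then so is $\bigcup_{n\geq1}\kk((t^{1/n}))$} \cite[chapter IV, \S3]{walker}.

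\begin{remark}
Several ingredients are borrowed. The mirror equation was applied to Ivrii's problem by Wojtkowski \cite{W}. Constancy of the perimeter is classical, see \cite{bzh}; signed complex lengths and a real form of the sign argument in Proposition \ref{pid} appear in \cite{an}. Identity (\ref{kudr}) is Kudryashov's \cite[section 2]{gk}. The idea of degenerating the orbits comes from \cite{gk, alg, an}, and orbits with isotropic edges are used in \cite{odd}. The Taylor homomorphism and the amalgamation of differential fields in Lemma \ref{lformal} are standard in differential algebra. The classical sources of Section 4 are indicated there. What we believe to be new is the direct proof that $P=0$ and the reduction of the classification to this fact.
\end{remark}

\section{Preliminaries}

\subsection{Regular families of orbits}

A {\it regular family} is a holomorphic family of quadrilateral orbits, parametrized by $(A_1,A_2)$ in a bidisk $U\subset a_1\times a_2$, with the following properties: the vertices are finite and are immersed points of the mirrors; the edges are non-isotropic; $L_{j-1}\neq L_j$ for all $j$. The last property implies $A_{j-1}\neq A_{j+1}$. We freely replace $U$ by smaller bidisks.

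\begin{proposition}\label{preg}
Every 4-reflective billiard has a regular family.
\end{proposition}

\begin{proof}
The orbits form a locally closed analytic subset of the product of the four Riemann surfaces, hence a countable union of complex manifolds. By Sard's theorem, one of these manifolds projects to $a_1\times a_2$ submersively at some point. A local section gives a holomorphic family over a bidisk $U$. We may assume that $A_1$, $A_2$ are finite immersed points. The line $L_1$ is transverse to both mirrors, so $L_1:U\to\mathbb P(V)$ is a local biholomorphism.

Suppose that $L_{j-1}$ is a local biholomorphism. Then $A_j\in L_{j-1}$ is non-constant, and after shrinking $U$ it is a finite immersed point of $a_j$. Reflection of transverse lines near such a point is locally biholomorphic. Hence $L_j$ is a local biholomorphism too. Finally, the isotropic lines and the normals to the mirrors form one-parameter families, so we can avoid them by shrinking $U$ again.
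\end{proof}

\subsection{The mirror equation and the perimeter}

Fix a regular family. Put $\ee(\phi)=(\cos\phi,\sin\phi)$ for $\phi\in\cc$, and let $[\cdot,\cdot]$ denote the determinant. Parametrize $a_j$ near $A_j$ by complex arc length $s_j$:
$$dA_j=\ee(\alpha_j)\,ds_j,\qquad d\alpha_j=\kappa_j\,ds_j.$$
We regard these data as 4-periodic in $j\in\zz$. Choose a holomorphic function $\phi_1$ on $U$ such that $\ee(\phi_1)$ is parallel to $L_1$, and define $\phi_j$ for all $j\in\zz$ by
\begin{equation}\label{refl}
\phi_{j-1}+\phi_j=2\alpha_j.
\end{equation}
The linear part of $\sigma_j$ takes $\ee(\phi_{j-1})$ to $\ee(\phi_j)$, so $\ee(\phi_j)$ is parallel to $L_j$. Define $l_j$, $\theta_j$, $\omega_j$, $k_j$, $m_j$ by
\begin{gather*}
A_{j+1}-A_j=l_j\ee(\phi_j),\qquad \theta_j=\phi_j-\alpha_j=\alpha_j-\phi_{j-1},\\
\omega_j=\sin\theta_j\,ds_j,\qquad k_j=\frac{2\kappa_j}{\sin\theta_j},\qquad m_j=k_jl_{j-1}l_j-l_{j-1}-l_j.
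\end{gather*}
The functions $l_j$ and $\sin\theta_j$ do not vanish. The {\it perimeter} is $P=l_1+l_2+l_3+l_4$. The choices made affect only its sign.

\begin{proposition}\label{pid}
The sequences $\ee(\phi_j)$, $\ee(\theta_j)$, $l_j$ are 4-periodic, the sum $\theta_1+\dots+\theta_4$ lies in $\pi\zz$, and $P$ is constant. The 2-form $\Omega=\omega_j\wedge\omega_{j+1}/l_j$ does not depend on $j$ and does not vanish. Moreover,
\begin{gather}
\omega_{j-1}\wedge\omega_{j+1}=m_j\Omega,\label{diag}\\
m_1m_2=l_2l_4-l_1l_3,\label{kudr}\\
k_1l_4l_1+k_3l_2l_3=k_2l_1l_2+k_4l_3l_4=P.\label{opp}
\end{gather}
\end{proposition}

\begin{proof}
Differentiate $A_{j+1}-A_j=l_j\ee(\phi_j)$ and take the components along and across $\ee(\phi_j)$:
\begin{equation}\label{var}
dl_j=\cos\theta_{j+1}\,ds_{j+1}-\cos\theta_j\,ds_j,\qquad l_j\,d\phi_j=\omega_j+\omega_{j+1}.
\end{equation}
By (\ref{refl}), $d\phi_{j-1}+d\phi_j=k_j\omega_j$. This gives the {\it mirror equation}
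\begin{equation}\label{mirror}
l_j\omega_{j-1}+l_{j-1}\omega_{j+1}=m_j\omega_j.
\end{equation}
Its wedge product with $\omega_j$ shows that $\Omega$ does not depend on $j$. Its wedge product with $\omega_{j-1}$ gives (\ref{diag}). The form $\Omega$ does not vanish, because $s_1$, $s_2$ are coordinates on $U$.

Since $L_4=L_0$, we have $\phi_4-\phi_0=n\pi$ with $n\in\zz$, and $\phi_{j+4}-\phi_j=\pm n\pi$ for all $j$. So the shift $j\mapsto j+4$ multiplies $\ee(\phi_j)$, $\ee(\theta_j)$, $l_j$, $\omega_j$, and therefore $\Omega$, by $(-1)^n$. Hence $n$ is even. This proves the periodicity, and $\theta_1+\dots+\theta_4=n\pi/2\in\pi\zz$. Summing the first equation in (\ref{var}) over a period gives $dP=0$.

To get (\ref{kudr}), wedge $\omega_4$ with (\ref{mirror}) for $j=2$. Finally, (\ref{diag}) implies $m_j+m_{j+2}=0$, which is (\ref{opp}).
\end{proof}

\begin{corollary}
The lengths $l_2$, $l_4$ satisfy the equations
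\begin{gather}
4\bigl(l_2l_4\sin^2(\theta_1+\theta_2)+l_1l_2\sin^2\theta_2+l_1l_4\sin^2\theta_1\bigr)=2P(l_1+l_2+l_4)-P^2,\label{E1}\\
(k_1+k_2-k_1k_2l_1)\,l_2l_4+l_1(k_2l_2+k_1l_4)=P.\label{E2}
\end{gather}
\end{corollary}

\begin{proof}
The scalar square of $l_4\ee(\phi_0)+l_1\ee(\phi_1)+l_2\ee(\phi_2)=A_3-A_4$ equals $(l_1+l_2+l_4)^2$ minus the left-hand side of (\ref{E1}). It also equals $l_3^2=(P-l_1-l_2-l_4)^2$. This proves (\ref{E1}). For (\ref{E2}), substitute the definitions of $m_1$, $m_2$ in (\ref{kudr}) and divide by $l_1$.
\end{proof}

\section{Vanishing of the perimeter: proof of Theorem \ref{tzero}}

If all the mirrors are lines, then $P=0$ by (\ref{opp}). So in this section we assume that some mirror is not a line.

We use the isotropic coordinates $z=x+iy$, $w=x-iy$ and write $A_j=(z_j,w_j)$. The tangent lines are non-isotropic. So we may take $U=\Delta_1\times\Delta_2$, where $\Delta_1,\Delta_2\subset\cc$ are disks with coordinates $z_1$, $z_2$, and write
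$$w_1=f(z_1),\quad w_2=g(z_2),\qquad p=f'(z_1)\neq0,\quad q=g'(z_2)\neq0.$$
We are going to expand the orbit along the locus $z_1=z_2$, where the edge $L_1$ is isotropic, although the two disks may be disjoint.

\subsection{Choice of an edge}

\begin{proposition}\label{pedge}
After renumbering the mirrors cyclically and possibly exchanging $z$ and $w$, the slopes $p$ and $q$ are not restrictions of the same rational function.
\end{proposition}

\begin{proof}
Otherwise there are rational functions $R$, $S$ such that $dw/dz=R(z)=S(w)$ on all four mirrors. They are non-constant, since some mirror is not a line. Hence on each mirror $w$ is an algebraic function of $z$. An algebraic primitive of a rational function has no logarithmic terms, so $w$ is rational in $z$. Likewise $z$ is rational in $w$. Thus each mirror is the graph of a non-affine M\"obius map, that is, a circle $(z-z_*)(w-w_*)=r^2\neq0$. The functions $R=-r^2/(z-z_*)^2$ and $S=-(w-w_*)^2/r^2$ determine this circle, so all the mirrors coincide.

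The symmetry in the diameter through $A_j$ acts on the lines through $A_j$ as $\sigma_j$ does, so it exchanges $A_{j-1}$ and $A_{j+1}$. Therefore the rotation about the center that takes $A_1$ to $A_2$ takes every $A_j$ to $A_{j+1}$, and its order divides 4. This is impossible, since $A_1$ and $A_2$ vary independently.
\end{proof}

The exchange of $z$ and $w$ is an isometry, and neither operation changes $P$ except for its sign. So we assume from now on that $p$ and $q$ are as in the proposition.

\subsection{Formal continuation to an isotropic edge}

Let $K_i$ be the field of meromorphic functions on $\Delta_i$, with the usual derivation. Let $F_0$ be the field of functions on $U$ generated by all $u(z_1)$ and $v(z_2)$ with $u\in K_1$, $v\in K_2$. Let $F$ be the field of those meromorphic functions on $U$ that are algebraic over $F_0$. Write $\partial_i=\partial/\partial z_i$.

\begin{lemma}\label{lformal}
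There are an algebraically closed field $\kk$ with a derivation $\delta$ and embeddings of differential fields $K_1\to\kk$, $K_2\to\kk$, both denoted by a bar, which agree on $\cc(z)$ and satisfy $\bar p\neq\bar q$. The formulas
\begin{equation}\label{taylor}
u(z_1)\mapsto\bar u,\qquad v(z_2)\mapsto\sum_{n\geq0}\delta^n\bar v\,\frac{t^n}{n!}
\end{equation}
extend to an embedding of $F$ in $\bigcup_n\kk((t^{1/n}))$. It takes $z_2-z_1$ to $t$, the derivation $\partial_2$ to $\partial_t$, and $\partial_1+\partial_2$ to $\delta$ acting on the coefficients.
\end{lemma}

\begin{proof}
The ring $\mathcal R=K_1\otimes_{\cc(z)}K_2$ has the derivation $\delta(u\otimes v)=u'\otimes v+u\otimes v'$. Its element $p\otimes1-1\otimes q$ is non-zero. Indeed, either $1$ and $p$ are linearly independent over $\cc(z)$, or $p$ is rational and the element equals $1\otimes(p-q)\neq0$. By (A), the ring $\mathcal R$ is reduced, so some minimal prime ideal does not contain this element. The localization of a reduced ring at a minimal prime is a field. Let $\kk$ be its algebraic closure. Derivations extend to localizations and, in characteristic zero, to algebraic extensions. This proves the first statement.

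Consider two homomorphisms defined on $K_1\otimes_\cc K_2$: the obvious one to $F_0$, and the one to $\kk[[t]]$ given by (\ref{taylor}). Both are injective. Indeed, let one of them kill $\sum u_i\otimes v_i$, where the $v_i$ are linearly independent over $\cc$. Differentiating in $z_2$, or taking the coefficients in $t$, we get $\sum u_iv_i^{(n)}=0$ for all $n\geq0$, in $F_0$ or in $\kk$ respectively. The Wronskian of the $v_i$ is a non-zero element of $K_2$, so all the $u_i$ vanish.

Passing to fractions, we get an embedding $F_0\to\kk((t))$. It has the stated properties, as one sees on the generators. By (B) it extends to $F$. The derivative of an algebraic element is found by differentiating its minimal equation. Hence $F$ is closed under the derivations, and the extended embedding respects them.
\end{proof}

We identify the elements of $F$ with their series. By $\ord$ we denote the order in $t$, with $\ord0=+\infty$. The symbols $o(1)$ and $O(t)$ stand for series of order $>0$ and $\geq1$ respectively. The next proposition says that a vertex cannot go to infinity along a {\it moving} isotropic line.

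\begin{proposition}\label{ppole}
Suppose that $z_j,w_j\in F$ and $w_j=\gamma+o(1)$, where $\gamma\in\kk$ and $\delta\gamma\neq0$. Then $\ord z_j\geq0$.
\end{proposition}

\begin{proof}
The point $A_j$ moves on a curve, so $dz_j\wedge dw_j=0$. That is,
$$\delta w_j\cdot\partial_tz_j=\delta z_j\cdot\partial_tw_j.$$
If $\nu=\ord z_j<0$, then the left-hand side has order $\nu-1$. The right-hand side has greater order, since $\ord\delta z_j\geq\nu$ and $\ord\partial_tw_j>-1$.
\end{proof}

\subsection{Comparison of leading terms}

Suppose that $P\neq0$. Put
$$W=w_2-w_1,\qquad\var=e^{i\phi_1},\qquad\xi=\var l_2,\qquad\eta=\var l_4.$$
In the coordinates $(z,w)$ one has $\ee(\phi)=(e^{i\phi},e^{-i\phi})$. Hence $p=e^{-2i\alpha_1}$, $q=e^{-2i\alpha_2}$, and
$$l_1=\var W,\qquad\var^2=\frac{z_2-z_1}W,\qquad e^{2i\theta_1}=p\var^2,\qquad e^{-2i\theta_2}=q\var^2.$$
By (\ref{refl}), $e^{-i\phi_2}=q\var$ and $e^{-i\phi_0}=p\var$. So the other two vertices are
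\begin{equation}\label{vert}
(z_3,w_3)=\Bigl(z_2+\frac{\xi}{q\var^2},\ g+q\xi\Bigr),\qquad
(z_4,w_4)=\Bigl(z_1-\frac{\eta}{p\var^2},\ f-p\eta\Bigr).
\end{equation}
Further, $\omega_1=(p\var^2-1)\,dz_1/(2i\var)$ and $\omega_2=(1-q\var^2)\,dz_2/(2i\var)$, while $k_1\omega_1=2\,d\alpha_1=i\,dp/p$ and $k_2\omega_2=i\,dq/q$. Therefore
$$k_1=\frac{2\var p'}{p(1-p\var^2)},\qquad k_2=-\frac{2\var q'}{q(1-q\var^2)}.$$
Multiply (\ref{E1}) by $-pq\var^2$, using $4\sin^2\theta=2-e^{2i\theta}-e^{-2i\theta}$, and multiply (\ref{E2}) by $\var$. We get
\begin{gather}
(p-q)^2\xi\eta+\beta_1\xi+\beta_2\eta=\beta_0,\label{F1}\\
N\xi\eta+\var W(k_2\xi+k_1\eta)=P\var,\label{F2}
\end{gather}
where
\begin{align*}
\beta_1&=pW(1-q\var^2)^2+2Ppq\var,&\beta_0&=Ppq\var^2(P-2\var W),\\
\beta_2&=qW(1-p\var^2)^2+2Ppq\var,&N&=(k_1+k_2)/\var-k_1k_2W.
\end{align*}

All the coefficients lie in $F$. We have $W=\bar W+O(t)$ with $\bar W=\bar g-\bar f$, and $\bar W\neq0$ because $\delta\bar W=\bar q-\bar p\neq0$. Consequently
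\begin{gather*}
\ord\var=\tfrac12,\qquad\ord k_1,\ \ord k_2\geq\tfrac12,\qquad
N=2\Bigl(\frac{\delta\bar p}{\bar p}-\frac{\delta\bar q}{\bar q}\Bigr)+O(t),\\
\beta_0=O(t),\qquad\beta_1=\bar p\bar W+o(1),\qquad\beta_2=\bar q\bar W+o(1).
\end{gather*}

{\bf Claim.} {\it The functions $\xi$, $\eta$, and hence the coordinates (\ref{vert}), lie in $F$.}

\begin{proof}
Eliminating $\eta$ from (\ref{F1}) and (\ref{F2}) gives
$$\bigl((p-q)^2\xi+\beta_2\bigr)(P\var-\var Wk_2\xi)-(N\xi+\var Wk_1)(\beta_0-\beta_1\xi)=0.$$
The free term $P\var\beta_2-\var Wk_1\beta_0$ of this polynomial in $\xi$ has order $\frac12$, so the polynomial is non-zero. Thus $\xi$ is algebraic over $F$ and lies in $F$. The same argument applies to $\eta$, with free term $P\var\beta_1-\var Wk_2\beta_0$.
\end{proof}

Case 1): $\ord\xi\geq0$ and $\ord\eta\geq0$. Then (\ref{F2}) gives $N\xi\eta=P\var+O(t)$, so
$$\ord N+\ord\xi+\ord\eta=\tfrac12.$$
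But each of the three orders is either zero or at least one. For $N$ this is seen from its expansion. If $\ord\xi>0$, then $w_3=\bar g+o(1)$ and $\delta\bar g=\bar q\neq0$. Hence $\ord z_3\geq0$ by Proposition \ref{ppole}, and $\ord\xi\geq1$ by (\ref{vert}). For $\eta$ use the vertex $A_4$ in the same way. So this case is impossible.

Case 2): $\ord\xi<0$. Dividing (\ref{F1}) by $\xi$, we find
$$\eta=-\frac{\bar p\,\bar W}{(\bar q-\bar p)^2}+o(1).$$
Thus $\ord\eta=0$ and $\ord z_4=-1$. Dividing (\ref{F2}) by $\xi$, we find $N=o(1)$, that is, $\delta(\bar q/\bar p)=0$. Therefore $w_4=\gamma+o(1)$, where
$$\gamma=\bar f+\frac{\bar W}{(\bar q/\bar p-1)^2},\qquad
\delta\gamma=\bar p+\frac{\bar q-\bar p}{(\bar q/\bar p-1)^2}=\frac{\bar p\,\bar q}{\bar q-\bar p}\neq0.$$
This contradicts Proposition \ref{ppole}.

Case 3): $\ord\eta<0$. Dividing both equations by $\eta$, we get in the same way $\ord z_3=-1$, $\delta(\bar p/\bar q)=0$ and $w_3=\gamma+o(1)$, where now
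$$\gamma=\bar g-\frac{\bar W}{(\bar p/\bar q-1)^2},\qquad\delta\gamma=\frac{\bar p\,\bar q}{\bar p-\bar q}\neq0.$$
This is again a contradiction. Theorem \ref{tzero} is proved.

\section{Billiards of zero perimeter: proofs of Theorems \ref{ttypes} and \ref{main}}

Fix a regular family with $P=0$. For every $s\in\cc$ one has
\begin{equation}\label{slide}
\sigma_j\bigl(A_{j-1}+s\,\ee(\phi_{j-1})\bigr)=A_j+(s-l_{j-1})\,\ee(\phi_j).
\end{equation}
So the isometry $\sigma_4\sigma_3\sigma_2\sigma_1$ fixes the non-isotropic line $L_0$ pointwise. It has unit Jacobian, hence it is the identity:
\begin{equation}\label{prod}
\sigma_2\sigma_1=\sigma_3\sigma_4.
\end{equation}
Neighbor tangent lines are distinct, since $L_j\neq T_j$. The product of the symmetries in two distinct lines determines their common point in $\cp^2$: either this is its only fixed point in $\cc^2$, or the product is a non-zero translation orthogonal to both lines. Thus {\it the lines $T_1,\dots,T_4$ have a common point} $O\in\cp^2$, which may depend on the orbit.

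\subsection{Case of a line mirror}

Suppose first that $(l_4+l_1)(l_1+l_2)\equiv0$. After cyclic renumbering, $l_4+l_1\equiv0$, and hence $l_2+l_3\equiv0$. By (\ref{slide}) with $s=0$, both $\sigma_1$ and $\sigma_3$ exchange the distinct points $A_2$ and $A_4$. So $T_1=T_3$ for every orbit. Differentiate the identity $[\ee(\alpha_1),A_3-A_1]=0$. Both $dA_1$ and $dA_3$ are parallel to $\ee(\alpha_1)$, so we get $\langle\ee(\alpha_1),A_3-A_1\rangle\,d\alpha_1=0$. Since $A_3-A_1$ is a non-zero multiple of $\ee(\alpha_1)$, it follows that $d\alpha_1=0$. Hence $a_1=a_3$ is a line, and the symmetry in it exchanges $a_2$ and $a_4$. The billiard has type 1).

From now on we assume, shrinking $U$, that $(l_4+l_1)(l_1+l_2)$ does not vanish. Then (\ref{E2}) shows that $k_1\equiv0$ if and only if $k_2\equiv0$. By (\ref{opp}), $k_j\equiv0$ if and only if $k_{j+2}\equiv0$. So either all the mirrors are lines, or none of them is.

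Let them all be lines. If two opposite ones coincide, say $a_1=a_3$, then $\sigma_4=\sigma_1\sigma_2\sigma_1$, and we have type 1) again. Otherwise they are four distinct lines through $O$. As in \cite[section 1]{alg}, take a rotation $\varrho$ about $O$ with $\varrho(a_1)=a_4$. It commutes with the rotation $\sigma_2\sigma_1$, so $\sigma_2\sigma_1=(\varrho\sigma_2\varrho^{-1})\sigma_4$. Therefore
\begin{equation}\label{rot}
\sigma_2\sigma_1=\sigma_3\sigma_4\iff\varrho(a_2)=a_3.
\end{equation}
By (\ref{prod}), the billiard has type 2).

\subsection{Case of no line mirrors}

We use two classical facts. The first is the converse of Liouville's theorem that the two tangent segments from a point to a conic are proportional to the cube roots of the radii of curvature. Equation (\ref{reiss}) is the Reiss relation in degree two, see \cite[chapter 5]{griff}.

\begin{lemma}\label{lreiss}
Let $A(s)$ and $C(\tilde s)$ be holomorphic arcs, parametrized by arc length and not contained in lines. Suppose that for all $s$, $\tilde s$
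\begin{equation}\label{reiss}
[A',A'']\,[C',C-A]^3+[C',C'']\,[A',C-A]^3=0.
\end{equation}
Then both arcs lie on one conic.
\end{lemma}

\begin{proof}
Fix $s$ with $\kappa=[A',A'']\neq0$. Applying an isometry, assume that $A=0$ and $A'=(1,0)$. Write $C=(x,y)$ and put $X=x/y$, $Y=1/y$. The second arc is not straight, so $y\not\equiv0$ and $X'\not\equiv0$. One has
$$[A',C]=y,\qquad[C',C]=y^2X',\qquad[C',C'']=-y^3(X'Y''-X''Y').$$
So (\ref{reiss}) reads $d^2Y/dX^2=\kappa$. Hence the second arc lies on a smooth conic $y=\frac\kappa2x^2+c_1xy+c_2y^2$, which passes through $A(s)$. An arc lies on at most one conic, so this conic does not depend on $s$ and contains the first arc too.
\end{proof}

For $X\in\cc^2$ let $\hat X$ be the linear form $\lambda\mapsto\lambda(X)$ on $V$. Its zeros are the lines through $X$.

\begin{lemma}\label{ldual}
Let the tangents to a conic $a$ at distinct finite points $A$, $C$ meet at a finite point $O$. Then $Q_a=\mu\hat A\hat C+\nu\hat O^2$ with $\mu,\nu\in\cc\setminus\{0\}$.
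\end{lemma}

\begin{proof}
The forms $\hat A$, $\hat C$, $\hat O$ are coordinates on $V$. The only tangent through $A$ is $AO$, so the restriction of $Q_a$ to $\{\hat A=0\}$ is a multiple of $\hat O^2$. The same holds on $\{\hat C=0\}$. Thus $Q_a$ contains only the monomials $\hat A\hat C$ and $\hat O^2$. Both occur, by non-degeneracy.
\end{proof}

Now let no mirror be a line. Shrinking $U$, we may assume that $O$ is finite. Write $A_j=O+\rho_j\ee(\alpha_j)$, so that $l_j\ee(\phi_j)=\rho_{j+1}\ee(\alpha_{j+1})-\rho_j\ee(\alpha_j)$. Taking determinants with $\ee(\phi_j)$ and with $\ee(\alpha_{j+1})$, we get
\begin{equation}\label{circ}
\rho_j\sin\theta_j=(-1)^jr,\qquad l_j=(-1)^{j+1}r\,\frac{\sin(\theta_j+\theta_{j+1})}{\sin\theta_j\sin\theta_{j+1}}
\end{equation}
for a function $r\neq0$ independent of $j$. Geometrically, the edges touch a circle of radius $r$ centered at $O$. This is the configuration of the Chasles--Reye theorem \cite{it}; for its treatment by dual conics compare \cite[subsection 2.7]{izm}.

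\medskip
{\bf Claim 1.} {\it The mirrors $a=a_1=a_3$ and $b=a_2=a_4$ are distinct conics.}

\begin{proof}
By (\ref{circ}),
$$k_jl_{j-1}l_j=\frac{\kappa_j}{\sin^3\theta_j}\cdot
\frac{-2r^2\sin(\theta_{j-1}+\theta_j)\sin(\theta_j+\theta_{j+1})}{\sin\theta_{j-1}\sin\theta_{j+1}}.$$
The second factor is non-zero, since $l_{j-1}l_j\neq0$. It is the same for $j$ and $j+2$, since $\theta_1+\dots+\theta_4\in\pi\zz$. So (\ref{opp}) and (\ref{circ}) give $\kappa_1\rho_1^3+\kappa_3\rho_3^3=0$. Moreover,
$$[\ee(\alpha_3),A_3-A_1]=\rho_1\sin(\alpha_3-\alpha_1),\qquad[\ee(\alpha_1),A_3-A_1]=\rho_3\sin(\alpha_3-\alpha_1).$$
Hence the pair $(A_1,A_3)$ satisfies (\ref{reiss}). Likewise, so does $(A_2,A_4)$.

Since $P=0$, identity (\ref{kudr}) reads $m_1m_2=(l_4+l_1)(l_1+l_2)\neq0$. By (\ref{diag}), both $(s_1,s_3)$ and $(s_2,s_4)$ are therefore local coordinates on $U$. So Lemma \ref{lreiss} applies to each pair of opposite mirrors. If the two conics coincided, then $T_1$, $T_2$, $T_3$ would be three distinct tangents from $O$ to one conic, which is impossible.
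\end{proof}

{\bf Claim 2.} {\it The conics $a$ and $b$ are confocal.}

\begin{proof}
The edge $L_j$ is given by the function $\lambda_j(X)=[\ee(\phi_j),X-A_j]$. One has $E(\lambda_j)=1$ and $\hat O^2(\lambda_j)=r^2$, by (\ref{circ}). No three edges are concurrent, so the four edges impose independent conditions on quadratic forms on $V$. Hence the forms that take equal values at $\lambda_1,\dots,\lambda_4$ make up a three-dimensional space. It contains $E$, $\hat O^2$, $\hat A_1\hat A_3$ and $\hat A_2\hat A_4$. By Lemma \ref{ldual} it contains $Q_a$ and $Q_b$.

Suppose that $Q_a$, $Q_b$, $E$ are linearly independent. Then their span contains $\hat O^2$ for every orbit. The map $(A_1,A_2)\mapsto O$ has finite fibers, so $O$ ranges over an open set. But the squares $\hat O^2$ of the points of an open set span the whole six-dimensional space of quadratic forms, a contradiction.
\end{proof}

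So the billiard has type 3). Theorem \ref{ttypes} is proved.

\subsection{The billiards of types 1)--3) are 4-reflective}

Type 1). Take a generic pair $(A,B)\in a\times b$. The reflection of $AB$ in the tangent to $b$ at $B$ meets $a$ at a finite point $C$. Let $D$ be the mirror image of $B$ in $a$. Then $ABCD$ is an orbit, by symmetry.

Type 2). By (\ref{rot}), $\sigma_4\sigma_3\sigma_2\sigma_1$ is the identity. So a generic line returns to itself after the four reflections. Neither this line nor its images pass through $O$. Hence the four reflection points are distinct and form an orbit.

Type 3). The form $E$ is degenerate, so after rescaling $Q_b=Q_a+\tau E$ with $\tau\in\cc$. For a generic $O\in\cc^2$ the four tangents from $O$ to $a$ and $b$ are distinct and non-isotropic, and they touch the conics at finite points $A,C\in a$ and $B,D\in b$. These points are distinct, and no edge of $ABCD$ passes through $O$. By Lemma \ref{ldual},
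$$\mu'\hat B\hat D-\mu\hat A\hat C=\tau E+(\nu-\nu')\hat O^2,\qquad\mu\mu'\neq0.$$
Take orthonormal coordinates with origin $A$ and $x$-axis $AO$, and evaluate this identity at $\lambda=n_1x+n_2y$. The right-hand side has no term in $n_1n_2$, so $x_By_D+y_Bx_D=0$. This says that the lines $AB$ and $AD$ are symmetric in the tangent $AO$. The same argument applies at $B$, $C$ and $D$, so $ABCD$ is an orbit. The locally defined holomorphic map $O\mapsto(A,B)$ is injective, hence it has open image.

\medskip

Together with Proposition \ref{preg} and Theorems \ref{tzero} and \ref{ttypes}, this proves Theorem \ref{main}.

\section{Application to real billiards}

Sections 2 and 3 alone give the analytic case of the theorem of \cite{gk}.

\begin{corollary}
A real planar billiard with piecewise analytic boundary has no open set of quadrilateral orbits.
\end{corollary}

\begin{proof}
Near a generic orbit, such a set would complexify to a regular family. Choose $\ee(\phi_1)$ to be the velocity along the first edge. By the real reflection law each $\ee(\phi_j)$ is then the velocity along the $j$-th edge. So all the $l_j$ are positive on real orbits, which contradicts Theorem \ref{tzero}.
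\end{proof}

The passage from analytic to $C^4$-smooth mirrors in \cite[section 2]{gk} and \cite[section 5]{an} is a separate argument, which we do not revisit.

\begin{thebibliography}{99}

\bibitem{bzh} Yu.~Baryshnikov, V.~Zharnitsky, {\it Sub-Riemannian geometry and periodic orbits in classical billiards}, Math. Res. Lett. 13 (2006), 587--598.

\bibitem{bourbaki} N.~Bourbaki, {\it Algebra II, Chapters 4--7}, Springer, 1990.

\bibitem{fierobe} C.~Fierobe, {\it On projective billiards with open subsets of triangular orbits}, Israel J. Math. 267 (2025), 501--548.

\bibitem{alg} A.~Glutsyuk, {\it On quadrilateral orbits in complex algebraic planar billiards}, Moscow Math. J. 14 (2014), 239--289; arXiv:1309.1843.

\bibitem{odd} A.~Glutsyuk, {\it On odd-periodic orbits in complex planar billiards}, J. Dyn. Control Syst. 20 (2014), 293--306; arXiv:1309.1849.

\bibitem{an} A.~Glutsyuk, {\it On 4-reflective complex analytic planar billiards}, J. Geom. Anal. 27 (2017), 183--238; arXiv:1405.5990.

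\bibitem{gk} A.~Glutsyuk, Yu.~Kudryashov, {\it No planar billiard possesses an open set of quadrilateral trajectories}, J. Mod. Dyn. 6 (2012), 287--326.

\bibitem{griff} P.~Griffiths, J.~Harris, {\it Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Ivrii} V.~Ya.~Ivrii, {\it Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. 14 (1980), 98--106.

\bibitem{izm} I.~Izmestiev, {\it Spherical and hyperbolic conics}, arXiv:1702.06860.

\bibitem{it} I.~Izmestiev, S.~Tabachnikov, {\it Ivory's theorem revisited}, arXiv:1610.01384.

\bibitem{lucas} J.~Lucas Gonz\'alez, {\it Reflective projective billiards in the plane: odd periods, period five, and metric rigidity}, arXiv:2609.28817.

\bibitem{rychlik} M.~Rychlik, {\it Periodic points of the billiard ball map in a convex domain}, J. Differential Geom. 30 (1989), 191--205.

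\bibitem{stojanov} L.~Stojanov, {\it Note on the periodic points of the billiard}, J. Differential Geom. 34 (1991), 835--837.

\bibitem{vorobets} Ya.~Vorobets, {\it On the measure of the set of periodic points of a billiard}, Math. Notes 55 (1994), 455--460.

\bibitem{walker} R.~Walker, {\it Algebraic Curves}, Princeton University Press, 1950.

\bibitem{W} M.~Wojtkowski, {\it Two applications of Jacobi fields to the billiard ball problem}, J. Differential Geom. 40 (1994), 155--164.

\end{thebibliography}

\end{document}
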